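\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{The Optimal Ax--Sen--Tate Theorem in Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how far a Galois-invariant norm in dimension $n$ can be from a rational norm, over any closed subfield of $\mathbb{C}_p$. Unless the field is perfectoid, the answer is the piecewise linear interpolation of $\log_p n$ between the powers of $p$. For a local field, this is the exact maximal distance from the Bruhat--Tits building of $\mathrm{PGL}_n$ to a Galois-fixed point over a wildly ramified extension. The case $n=2$ is Le Borgne's optimal constant in the Ax--Sen--Tate theorem. Over an arbitrary complete $p$-adic valuation field, we determine the order of growth up to a factor $\log\log n$.
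\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{para}
Let $K$ be a complete real-valued field containing $\Q_p$, with $|p|=1/p$. Let $C$ be its completed algebraic closure and $G_K$ its absolute Galois group. The equality $C^{G_K}=K$ of Tate \cite{Tat67}, Sen \cite{Sen69} and Ax \cite{Ax70} has a quantitative form: an element which is moved little by $G_K$ is close to $K$. Ax found a constant valid for every $K$ and asked whether it is optimal. Le Borgne answered this question for local fields.
\end{para}

\begin{thm}[{\cite{Ax70}, \cite[Th\'eor\`eme 1.7]{LB10}}]\label{thm:ax}
For any $x\in C$, we have
\begin{equation}
\dist(x,K)\leq p^{c}\sup_{\sigma\in G_K}|\sigma x-x|
\end{equation}
with $c=p/(p-1)^2$. If $K$ is discretely valued with perfect residue field, then the least possible value of $c$ is $1/(p-1)$.
\end{thm}

\begin{para}\label{para:problem}
This is the two-dimensional case of a problem on norms. Let $V$ be a $K$-vector space of dimension $n$ and let $\alpha$ be a $G_K$-invariant ultrametric norm on $V\otimes_KC$. Restricting $\alpha$ to $V$ and extending scalars back to $C$ gives a norm $\alpha^K\geq\alpha$. We measure the failure of Galois descent by
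\begin{equation}\label{eq:delta}
\delta_K(\alpha)=\log_p\sup_{w\neq0}\frac{\alpha^K(w)}{\alpha(w)},\qquad \lambda_K(n)=\sup_\alpha\delta_K(\alpha).
\end{equation}
For instance, if $x\in C\setminus K$ and $\Delta=\sup_\sigma|\sigma x-x|$, then the norm $\max(|y_1+xy_2|,\Delta|y_2|)$ on $C^2$ is invariant, and evaluation at $(-x,1)$ gives $\dist(x,K)\leq p^{\lambda_K(2)}\Delta$.

When $K$ is discretely valued, norms up to scaling are the points of the Bruhat--Tits building of $\mathrm{PGL}_n$ (\cite{GI63,BT84}), and $\delta_K(\alpha)$ is the distance from the fixed point $\alpha$ to the building over $K$ (see \ref{lem:distance}). Rousseau proved that the fixed points over a tamely ramified Galois extension $L/K$ all come from $K$. This fails for wildly ramified extensions, and he bounded the distance in terms of the ramification of $L/K$ (\cite[5.1.1, 5.2.7]{Rou77}, see also \cite[\S2]{RTW21} and \cite[\S3]{Cha20}). Galois-stable lattices which do not descend were also studied by Sen \cite{Sen88}, as invariants of field extensions.

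An induction along a flag, using \ref{thm:ax}, gives the bound $\lambda_K(n)\leq(n-1)c$, which does not involve $L$. To our knowledge, neither the exact value of $\lambda_K(n)$ in higher rank nor its order of growth had been determined. We show that the growth is logarithmic. For $n\geq 1$, let $k$ be the integer with $p^k\leq n<p^{k+1}$ and put
\begin{equation}\label{eq:kappa}
\kappa(n)=k+\frac{n-p^k}{p^k(p-1)}.
\end{equation}
\end{para}

\begin{thm}[{see \ref{thm:exact}}]\label{thm:intro-exact}
Assume that $K$ is the completion of an algebraic extension of a complete discretely valued field with perfect residue field (e.g., $K$ is a closed subfield of $\mathbb{C}_p$). Then, for any $n\geq1$,
\begin{equation}
\lambda_K(n)=\begin{cases}0&\text{if $K$ is perfectoid},\\ \kappa(n)&\text{otherwise}.\end{cases}
\end{equation}
\end{thm}

\begin{para}
The perfectoid case is a standard consequence of almost purity. In the other case the answer does not depend on $K$. By concavity we have $\kappa(n)\leq\log_pn$, with equality when $n$ is a power of $p$. Thus the linear bound $(n-1)/(p-1)$ is optimal exactly for $n\leq p$. Here are three more concrete consequences.
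\end{para}

\begin{cor}[{see \ref{para:proof-cor}}]\label{cor:intro}
Assume that $K$ is discretely valued with perfect residue field.
\begin{enumerate}
\item {\rm(Buildings)} For any finite Galois extension $L/K$, every $\Gal(L/K)$-fixed point of the building of $\mathrm{PGL}_n$ over $L$ lies at distance $\leq\kappa(n)$ from the building over $K$, for the metric \eqref{eq:metric}. Equality holds for some $L$ and some fixed point.
\item {\rm(Integral Hilbert 90)} Let $\Lambda$ be a free $\cO_L$-module of rank $n$ with a semilinear action of $\Gal(L/K)$. Then $\Lambda/\cO_L\Lambda^{\Gal(L/K)}$ is killed by every element of valuation $\geq\kappa(n)+1/e_K-1/e_L$. Here $p$ has valuation $1$, and $e_K,e_L$ are the absolute ramification indices.
\item {\rm(Independence of conjugates)} For any $x_1,\dots,x_n,y_1,\dots,y_n\in C$, the tensor product norm on $C\otimes_KC$ satisfies
\begin{equation}\label{eq:tensor}
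\Big\|\sum_{i=1}^nx_i\otimes y_i\Big\|\leq p^{\kappa(n)}\sup_{\sigma\in G_K}\Big|\sum_{i=1}^n\sigma(x_i)y_i\Big|,
\end{equation}
and the constant $p^{\kappa(n)}\leq n$ is optimal.
\end{enumerate}
\end{cor}

\begin{para}
For a general $K$, the residue field may have infinite $p$-rank and finite extensions may have defect. We obtain a bound which is still independent of $K$.
\end{para}

\begin{thm}[{see \ref{thm:general}}]\label{thm:intro-general}
Let $n\geq2$ and $h=\lceil\log_pn\rceil$. For any $K$ which is not perfectoid, we have
\begin{equation}
\kappa(n)\leq\lambda_K(n)\leq h(3+\ln h)+1.
\end{equation}
\end{thm}

\begin{para}
The two sides differ by a factor of order $\log\log n$. We do not know whether this factor can be removed, nor whether $\lambda_K(n)=\kappa(n)$ in this generality.
\end{para}

\begin{para}
We outline the proofs. As in Tate's work \cite[\S3]{Tat67}, the norm descends without loss to a deeply ramified tower, and it remains to bound a normalized trace.

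For \ref{thm:intro-exact}, the ramification of the cyclotomic tower depends on $K$, while the Kummer tower of a uniformizer $\pi$, used by Le Borgne, is not Galois. After a tame base change, we use instead a $\Z_p$-extension whose first layer is $K(\pi^{1/p})$. All its layers are maximally ramified. A generator of its Galois group is triangular with respect to a rational flag, which bounds its resolvent, and the maximum principle then gives exactly $\kappa(n)$ (see \ref{prop:resolvent}). The lower bound comes from Lagrange interpolation at roots of unity.

For \ref{thm:intro-general}, we enlarge $K$, without decreasing $\delta_K(\alpha)$, until it becomes perfectoid after adjoining the $p$-power roots of finitely many units. Such towers were used by Hyodo \cite{Hyo86} for discrete valuations and by He \cite{He25} for non-discrete ones; the latter also uses base change to maximally complete fields with value group $\R$. We treat the high layers by extending Le Borgne's expansion argument (see \ref{lem:scalar}). On the low layers, we deform $\alpha$ through a family of norms. The rate of change is bounded by the nilpotency order of commuting operators in dimension $n$, whatever the number of units (see \ref{lem:slope}).
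\end{para}

\begin{para}
Section \ref{sec:trace} relates descent to traces. Sections \ref{sec:cyclic} and \ref{sec:lower} give the upper and lower bounds of \ref{thm:intro-exact}. We construct the tower for a general field in Section \ref{sec:tower} and descend along it in Section \ref{sec:kummer}. The results are assembled in Section \ref{sec:final}.
\end{para}

\section{Notation and Conventions}

\begin{para}
A \emph{$p$-adic field} is a field $K\supseteq\Q_p$, complete for an ultrametric absolute value with $|p|=1/p$. We write $\cO_K$ for its valuation ring and $\wt K$ for its residue field. The letters $C$ and $G_K$ keep their meaning from the introduction.

We put $\rho_0=0$, and $\rho_\ell=p^{-1/(p^{\ell-1}(p-1))}$ for $\ell\geq1$. Thus $\rho_\ell=|\zeta-1|$ for any root of unity $\zeta$ of order $p^\ell$, and $\rho_{\ell+1}/\rho_\ell=p^{1/p^\ell}$ for $\ell\geq 1$. For a polynomial $f=\sum f_bX^b$, we put $\|f\|_r=\max|f_b|r^{|b|}$. Let $\Phi_\ell$ be the $p^\ell$-th cyclotomic polynomial, $\ell\geq 1$. Its factorization into linear terms gives
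\begin{equation}\label{eq:cyclo}
\Phi_\ell(1)=p,\qquad\|\Phi_\ell(1+X)\|_{\rho_\ell}=|p|.
\end{equation}
\end{para}

\begin{para}\label{para:norms}
All norms are ultrametric. We use the following standard facts (see \cite[\S1]{BE21}). Let $\beta$ be a norm on a finite-dimensional $K$-vector space $V$. For $\theta\geq1$, a family $(e_i)$ is \emph{$\theta$-orthogonal} if $\max|a_i|\beta(e_i)\leq\theta\beta(\sum a_ie_i)$ for all $a_i\in K$. For any $\theta>1$ and any flag, there is a $\theta$-orthogonal basis adapted to the flag. One can take $\theta=1$ if $K$ is spherically complete, e.g., discretely valued.

For an extension $L/K$ of $p$-adic fields, put $V_L=V\otimes_KL$. The \emph{base change} $\beta_L$ is the largest $L$-norm on $V_L$ which is $\leq\beta$ on $V$. It restricts to $\beta$ on $V$. Base change is transitive, preserves $\theta$-orthogonal bases, and commutes with passage to subspaces and quotients. The \emph{reduction} of $(V,\beta)$ is the $\wt K$-vector space $\{\beta\leq1\}/\{\beta<1\}$, of dimension $\leq\dim V$.
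\end{para}

\begin{para}\label{para:invariant}
Throughout, $V$ has dimension $n\geq1$ over $K$, and $\alpha$ is a $G_K$-invariant norm on $V_C$. For a closed subfield $K\subseteq L\subseteq C$, we put $\alpha^L=(\alpha|_{V_L})_C$, so that $\alpha\leq\alpha^L\leq\alpha^K$. We say that $\alpha$ is \emph{defined over $L$} if $\alpha=\alpha^L$. By maximality, an inequality $\alpha^K\leq c\,\alpha$ on $V_L$ implies $\alpha^K\leq c\,\alpha^L$ on $V_C$.
\end{para}

\begin{para}\label{para:deep}
We say that $K$ is \emph{deeply ramified} if $\Tr_{L/K}$ has operator norm $1$ for every finite extension $L/K$. This holds in the following two cases:
\begin{enumerate}
\item $K$ is \emph{perfectoid}, i.e., its valuation is not discrete and the Frobenius of $\cO_K/p$ is surjective (\cite[6.6.2, 6.6.6]{GR03});
\item $K$ is the completion of a totally ramified $\Z_p$-extension of a discretely valued $p$-adic field with perfect residue field (\cite[\S3.2, Proposition 9]{Tat67}).
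\end{enumerate}
\end{para}

\begin{para}\label{para:ultra}
We fix a non-principal ultrafilter on $\N$ and take limits along it. The \emph{ultrapower} $K^*$ is the ring of bounded sequences in $K$ modulo those with limit $0$, with $|(x_i)|=\lim|x_i|$. It is a spherically complete $p$-adic field. It is algebraically closed if $K$ is, and has value group $\R_{>0}$ if $K$ is not discretely valued (\cite{Dia84}, cf. \cite[Chapter 3, \S2]{Rob00}). Using $\theta$-orthogonal bases, one sees that for any norm $\beta$ on $V$ and any bounded sequence $(v_i)$ in $V$,
\begin{equation}\label{eq:ultra}
\beta_{K^*}((v_i))=\lim\beta(v_i).
\end{equation}
\end{para}

\section{Traces and Descent of Norms}\label{sec:trace}
We bound the loss in descending along a finite extension by the norm of the trace (see \ref{lem:trace}), and we identify $\delta_K(\alpha)$ with a distance.

\begin{lem}\label{lem:trace}
Let $L/K$ be a finite extension. Let $\|\Tr\|_L$ be the operator norm of $\Tr\colon L\to K$, and let $\|\Tr\|_\alpha$ be that of $\mathrm{id}\otimes\Tr\colon V_L\to V$ with respect to $\alpha$. Then $\|\Tr\|_\alpha\leq1$, $\|\Tr\|_L\geq|[L:K]|$, and
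\begin{equation}
\alpha^K\leq\frac{\|\Tr\|_\alpha}{\|\Tr\|_L}\,\alpha^L.
\end{equation}
In particular, $\alpha^K\leq\|P\|\,\alpha^L$, where $P=[L:K]^{-1}\Tr$ acts on $(V_L,\alpha)$.
\end{lem}
\begin{proof}
The trace of a vector is a sum of its conjugates, so $\|\Tr\|_\alpha\leq1$. The second inequality follows from $\Tr(1)=[L:K]$. Let $(b_i)$ be a $\theta$-orthogonal basis of $L$ over $K$ and let $(b_i^*)$ be the dual basis for the trace form. The coordinate function $x\mapsto\Tr(b_i^*x)$ has norm $|b_i^*|\,\|\Tr\|_L$, which is therefore $\leq\theta/|b_i|$. Any $w\in V_L$ satisfies $w=\sum b_i^*\Tr(b_iw)$. Hence
\[
\alpha^K(w)\leq\max_i|b_ib_i^*|\,\|\Tr\|_\alpha\,\alpha(w)\leq\theta\,\frac{\|\Tr\|_\alpha}{\|\Tr\|_L}\,\alpha(w).
\]
We let $\theta$ tend to $1$ and apply \ref{para:invariant}.
\end{proof}

\begin{cor}\label{cor:free}
Let $K'\subseteq C$ be the closure of a filtered union of finite extensions $L/K$ with $\|\Tr\|_L=1$. Then $\alpha^K=\alpha^{K'}$. In particular, $\alpha^K=\alpha$ if $K$ is deeply ramified.
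\end{cor}
\begin{proof}
By \ref{lem:trace}, we have $\alpha^K=\alpha$ on each $V_L$, and thus on $V_{K'}$ by continuity. For the last assertion, take $K'=C$.
\end{proof}

\begin{lem}\label{lem:distance}
For two norms $\alpha,\beta$ on $V_C$, put
\begin{equation}\label{eq:metric}
d(\alpha,\beta)=\log_p\sup(\alpha/\beta)+\log_p\sup(\beta/\alpha).
\end{equation}
Then $\delta_K(\alpha)$ is the minimum of $d(\alpha,\beta)$ over the norms $\beta$ defined over $K$.
\end{lem}
\begin{proof}
We have $d(\alpha,\alpha^K)=\delta_K(\alpha)$, since $\alpha\leq\alpha^K$ with equality on $V$. Let $\beta$ be defined over $K$. After scaling, we may assume that $\alpha\leq\beta\leq p^{d(\alpha,\beta)}\alpha$. Then $\alpha^K\leq\beta^K=\beta$, so that $\delta_K(\alpha)\leq d(\alpha,\beta)$.
\end{proof}

In an apartment of the building of $\mathrm{PGL}_n$, the distance \eqref{eq:metric} is the largest value of a root on the difference of the two points, the valuation of $p$ being $1$.

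\section{Maximally Ramified Cyclic Towers and the Upper Bound}\label{sec:cyclic}
We construct a $\Z_p$-extension whose ramification does not depend on the base field, and we bound its normalized traces on $V$ by means of a resolvent (see \ref{prop:resolvent} and \ref{thm:upper}).

\begin{para}\label{para:cyclic}
Until \ref{prop:resolvent}, we assume that $K$ is discretely valued, has algebraically closed residue field, and contains $\mu_p$. Let $\pi$ be a uniformizer. The extension $K_1=K(\pi^{1/p})$ is cyclic of degree $p$. Since $G_K$ has cohomological dimension $\leq1$ (\cite[II.3.3]{Ser02}), a character $G_K\to\Z/p\Z$ defining $K_1$ lifts successively to each $\Z/p^j\Z$. Hence $K_1$ is the first layer of a $\Z_p$-extension $K_\infty=\bigcup_jK_j$ of $K=K_0$, which is totally ramified. Let $\gamma$ be a topological generator of its Galois group.
\end{para}

\begin{lem}\label{lem:ramification}
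For any $j\geq1$ and $x\in K_j$, we have $|\gamma x-x|\leq\rho_j|x|$.
\end{lem}
\begin{proof}
For $j=1$, use the orthogonal basis $(\pi^{i/p})_{0\leq i<p}$ of eigenvectors. In general, we argue as in \cite[IV.\S1, Proposition 3]{Ser79}. Let $H=\Gal(K_j/K_1)$, of order $q=p^{j-1}$, and put $f(T)=\prod_{\tau\in H}(T-\tau x)\in K_1[T]$. The coefficient of $T^{q-i}$ has absolute value $\leq|x|^i$. Applying the case $j=1$ to the coefficients, we get
\[
\prod_{\tau\in H}|x-\gamma\tau x|=|(\gamma f-f)(x)|\leq\rho_1|x|^q.
\]
Each $\gamma\tau$ generates $\Gal(K_j/K)$. Two generators are powers of one another, so they move $x$ by the same amount. Thus $|\gamma x-x|^q\leq\rho_1|x|^q=(\rho_j|x|)^q$.
\end{proof}

\begin{lem}\label{lem:levels}
Put $E_0=K$, and let $E_j$ be the kernel of $\Tr_{K_j/K_{j-1}}$ for $j\geq1$. Then $K_m=\bigoplus_{j=0}^mE_j$ is a $\gamma$-stable orthogonal decomposition. On $E_j$ we have $\|\gamma-1\|\leq\rho_j$, and $\|(\gamma-1)^{-1}\|\leq\rho_j^{-1}$ if $j\geq1$.
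\end{lem}
\begin{proof}
The projector of $K_j$ onto $K_{j-1}$ with kernel $E_j$ is $p^{-1}\Phi_j(\gamma)$. It has norm $\leq1$ by \ref{lem:ramification} and \eqref{eq:cyclo}, which gives the orthogonality. Write $\Phi_j(1+X)=p+XQ(X)$, so that $\|Q\|_{\rho_j}\leq|p|/\rho_j$. Since $\Phi_j(\gamma)$ vanishes on $E_j$, the inverse of $\gamma-1$ on $E_j$ is $-p^{-1}Q(\gamma-1)$.
\end{proof}

\begin{prop}\label{prop:resolvent}
For any $m\in\N$, the operator $P=p^{-m}\Tr_{K_m/K}$ on $(V_{K_m},\alpha)$ has norm $\leq p^{\kappa(n)}$.
\end{prop}
\begin{proof}
Put $W=V_{K_m}$. Let $e_1,\dots,e_n$ be a basis of $V$. By \ref{para:norms}, $W$ has an orthogonal $K_m$-basis with $f_i\in e_i+\sum_{j<i}K_me_j$. Define $D(\sum x_if_i)=\sum\gamma(x_i)f_i$ and $N=\gamma-D$. Both $\gamma$ and $D$ are isometries, so $\|N\|\leq1$. Moreover, $N$ maps $K_mf_i$ into $\sum_{j<i}K_mf_j$.

We now regard $W$ as a normed $K$-vector space and extend these $K$-linear operators to $W\otimes_KC$. Let $p^k\leq n<p^{k+1}$, and take $r\in|C^\times|$ with $\rho_k<r<\rho_{k+1}$. Let $u\in C$ with $|u-1|=r$. By \ref{lem:levels} and the geometric series, $(u-\gamma)^{-1}$ has norm $\leq r^{-1}$ on $E_j\otimes_KC$ for $j\leq k$, and norm $\leq\rho_j^{-1}<r^{-1}$ for $j>k$. Hence $\|(u-D)^{-1}\|\leq r^{-1}$. As $(u-D)^{-1}N$ is strictly triangular with $n$ blocks, we obtain on $W\otimes_KC$
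\begin{equation}
\|(u-\gamma)^{-1}\|=\Big\|\sum_{i=0}^{n-1}\big((u-D)^{-1}N\big)^i(u-D)^{-1}\Big\|\leq r^{-n}.
\end{equation}

On the other hand, $\gamma^{p^m}=1$ on $W$. Thus $(u-\gamma)^{-1}=\sum_{\zeta\in\mu_{p^m}}P_\zeta/(u-\zeta)$, where the $P_\zeta$ are the spectral projectors and $P_1=P$. The only $p$-power roots of unity in the disc $|u-1|\leq r$ are those of $\mu_{p^k}$. Therefore the rational function
\[
R(u)=(u^{p^k}-1)(u-\gamma)^{-1}
\]
has no pole in this disc, and $R(1)=p^kP$. For $|u-1|=r$ we have $|u^{p^k}-1|=r^{p^k}$. The maximum principle, applied to the entries of $R$ in an orthogonal basis, gives $\|p^kP\|\leq r^{p^k-n}$. Letting $r$ tend to $\rho_{k+1}$, we get $\|P\|\leq p^k\rho_{k+1}^{-(n-p^k)}=p^{\kappa(n)}$.
\end{proof}

\begin{thm}\label{thm:upper}
Let $F$ be a discretely valued $p$-adic field with perfect residue field, and let $K$ be the completion of an algebraic extension of $F$. Then $\lambda_K(n)\leq\kappa(n)$.
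\end{thm}
\begin{proof}
Assume first that $K$ is finite over $F$. Traces of tamely ramified extensions have norm $1$. By \ref{cor:free}, we may replace $K$ by the completion of $K^{\mathrm{ur}}(\mu_p)$, so that we are in the situation of \ref{para:cyclic}. By \ref{lem:trace} and \ref{prop:resolvent}, we have $\alpha^K\leq p^{\kappa(n)}\alpha$ on each $V_{K_m}$, and thus $\alpha^K\leq p^{\kappa(n)}\alpha^{\wh{K_\infty}}$. As $\wh{K_\infty}$ is deeply ramified (\ref{para:deep}), we have $\alpha^{\wh{K_\infty}}=\alpha$ by \ref{cor:free}.

In general, write $V=K^n$, so that $G_F$ acts on $V_C=C^n$. Let $\theta>1$. By density, $\alpha$ has a $\theta$-orthogonal basis in $L^n$ for some finite Galois extension $L/F$. Then $\alpha(\sigma w)\leq\theta\alpha(w)$ for any $\sigma\in G_L$, and hence for any $\sigma$ in the open subgroup $H=G_KG_L$ of $G_F$. The norm $\alpha'(w)=\sup_{\sigma\in H}\alpha(\sigma w)$ is $H$-invariant and satisfies $\alpha\leq\alpha'\leq\theta\alpha$. The fixed field $F'$ of $H$ is finite over $F$ and contained in $K$. The first case gives
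\[
\alpha^K\leq\alpha'^{K}\leq\alpha'^{F'}\leq p^{\kappa(n)}\alpha'\leq\theta p^{\kappa(n)}\alpha,
\]
and we let $\theta$ tend to $1$.
\end{proof}

\section{Lagrange Interpolation and the Lower Bound}\label{sec:lower}
We show that $\lambda_K(n)\geq\kappa(n)$ for any $p$-adic field which is not perfectoid (see \ref{prop:lower}). The examples are defined over a single Kummer extension.

\begin{lem}\label{lem:root}
Assume that $K$ is not perfectoid. Let $q$ be a power of $p$ and $\theta>1$. Then there is $s\in C^\times$ with $s^q\in K$ such that $1,s,\dots,s^{q-1}$ are $\theta$-orthogonal over $K$. If $K$ is discretely valued, one can take $\theta=1$.
\end{lem}
\begin{proof}
In the discrete case, take a $q$-th root of a uniformizer. Otherwise, choose $\varpi\in K$ with $|p|<|\varpi|^p<1$. If the Frobenius of $\cO_K/\varpi^p$ were surjective, then any $x\in\cO_K$ could be written as $\sum_i\varpi^{pi}y_i^p\equiv(\sum_i\varpi^iy_i)^p$ modulo $p$, and $K$ would be perfectoid. Hence there is $x\in\cO_K$ with $\eta=\inf_{y\in\cO_K}|x-y^p|>|p|$.

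Choose $y_i\in\cO_K$ such that $t_i=x-y_i^p$ satisfies $|t_i|\to\eta$. We have $|t_i-c^p|\geq\eta$ for any $c\in K$. This is clear if $|c|>1$, and otherwise it follows from $t_i-c^p\equiv x-(y_i+c)^p$ modulo $p$. After multiplying $t_i$ by a $p$-th power, we may assume that $|t_i|\to1$ and $\inf_c|t_i-c^p|\to1$. Then $t=(t_i)$ is a unit of $\cO_{K^*}$ whose reduction is not a $p$-th power.

Let $s_i$ be a $q$-th root of $t_i$. The reduction of $s=(s_i)\in C^*$ has degree $q$ over $\wt{K^*}$, so $1,s,\dots,s^{q-1}$ are orthonormal over $K^*$. If no $s_i$ had the required property, there would be $a_{i,b}\in K$ with $\max_b|a_{i,b}|=1$ and $|\sum_ba_{i,b}s_i^b|<\theta^{-1}\max_b|a_{i,b}s_i^b|$. Passing to the limit contradicts the orthonormality.
\end{proof}

\begin{prop}\label{prop:lower}
If $K$ is not perfectoid, then $\lambda_K(n)\geq\kappa(n)$. If $K$ is discretely valued, then $\delta_K(\alpha)\geq\kappa(n)$ for some $\alpha$ defined over a finite Galois extension of $K$.
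\end{prop}
\begin{proof}
Let $p^k\leq n<q=p^{k+1}$, take $s$ as in \ref{lem:root}, and let $\zeta$ be a root of unity of order $q$. Choose distinct integers $0=b_1,b_2,\dots,b_n$ in $[0,q)$ such that the elements $\xi_i=\zeta^{b_i}$ consist of $\mu_{p^k}$ and of $n-p^k$ roots of unity of order $q$. On $C^n$, we put
\begin{equation}\label{eq:example}
\alpha(y)=\max_{0\leq m<q}\Big|\sum_{i=1}^ny_i(\zeta^ms)^{b_i}\Big|.
\end{equation}
This is a norm by the Vandermonde determinant, and it is defined over $K(s,\zeta)$. It is invariant because $G_K$ permutes the elements $\zeta^ms$. By the choice of $s$, we have $\alpha(y)\geq\theta^{-1}\max|y_is^{b_i}|$ on $K^n$. The same inequality then holds for $\alpha^K$ on $C^n$.

Take $y_i=s^{-b_i}\prod_{j\neq i}(\xi_i-\xi_j)^{-1}$. By Lagrange interpolation, the $m$-th sum in \eqref{eq:example} is the coefficient of $T^{n-1}$ in the remainder of $T^m$ modulo $\prod_i(T-\xi_i)$. Hence $\alpha(y)\leq1$. On the other hand,
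\[
\theta\,\alpha^K(y)\geq|y_1|=\prod_{j\neq1}|1-\xi_j|^{-1}=p^k\rho_{k+1}^{-(n-p^k)}=p^{\kappa(n)}.\qedhere
\]
\end{proof}

\section{Spherically Complete Fields and Perfectoid Towers}\label{sec:tower}
We reduce the general case to fields which have an explicit perfectoid tower with orthonormal monomial bases (see \ref{prop:reduction} and \ref{prop:perfectoid}).

\begin{defn}
A $p$-adic field $K$ is \emph{adapted} if it is spherically complete, $|K^\times|=\R_{>0}$, and $[\wt K:\wt K^p]<\infty$.
\end{defn}

\begin{prop}\label{prop:reduction}
For any $K$ and $\alpha$, there exist an adapted extension $K'/K$, with completed algebraic closure $C'$, and a $G_{K'}$-invariant norm $\alpha'$ on $V_{C'}$ such that $\delta_K(\alpha)\leq\delta_{K'}(\alpha')$.
\end{prop}
\begin{proof}
Consider any extension $K'/K$ with an embedding $C\subseteq C'$. The group $G_{K'}$ preserves $C$, so $\alpha'=\alpha_{C'}$ is invariant. Suppose that
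\begin{equation}\label{eq:admissible}
\alpha'|_{V_{K'}}=(\alpha|_V)_{K'}.
\end{equation}
Then $\alpha'^{K'}=(\alpha^K)_{C'}$, and restriction to $V_C$ gives $\delta_K(\alpha)\leq\delta_{K'}(\alpha')$. We may thus replace $K$ by any extension satisfying \eqref{eq:admissible}.

If $K$ is discretely valued, we first adjoin compatible $l$-power roots of a uniformizer for a prime $l\neq p$, and complete. This does not change $\delta_K(\alpha)$, by \ref{cor:free}. Next, take $K'=K^*$, with $C'\subseteq C^*$. Applying \eqref{eq:ultra} to $\alpha$ and to $\alpha|_V$ gives \eqref{eq:admissible}. Hence we may assume that $K$ is spherically complete with value group $\R_{>0}$.

Now $\alpha|_V$ has an orthonormal basis $e_1,\dots,e_n$. The images $\wt e_i$ in the reduction of $(V_C,\alpha)$ are linearly independent over $\wt K$. Let $(\tau_i)_{i\in I}$ be a $p$-basis of $\wt K$. The algebraic closure $\wt C$ is the tensor product over $\wt K$ of $\wt K^{\mathrm{sep}}$ and of the fields $\wt K(\tau_i^{1/p^\infty})$. The coordinates of the $\wt e_i$ in a $\wt C$-basis lie in $\wt K^{\mathrm{sep}}(\tau_i^{1/p^\infty}:i\in J)$ for some finite subset $J\subseteq I$. By linear disjointness, the $\wt e_i$ remain independent over the field $E=\wt K(\tau_i^{1/p^\infty}:i\notin J)$, which has the finite $p$-basis $(\tau_i)_{i\in J}$.

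Adjoin to $K$ compatible $p$-power roots of lifts of the $\tau_i$, $i\notin J$. Comparing degrees at each finite stage, we see that the resulting subfield of $C$ has residue field $E$. Let $K'$ be a maximal immediate extension of this subfield, and embed $C$ in $C'$ over the subfield. Then $K'$ is spherically complete (\cite{Kap42}), hence adapted. The reduction of $(V_C,\alpha)$ injects into that of $(V_{C'},\alpha')$, and the $\wt e_i$ are independent over $\wt{K'}=E$. Thus the $e_i$ are orthonormal over $K'$ for $\alpha'$, which is \eqref{eq:admissible}.
\end{proof}

\begin{para}\label{para:tower}
Let $K$ be adapted. We fix lifts $t_1,\dots,t_d\in\cO_K^\times$ of a $p$-basis $\tau_1,\dots,\tau_d$ of $\wt K$, together with compatible $p$-power roots. From now on, we put
\[
K_m=K(t_1^{1/p^m},\dots,t_d^{1/p^m}),\qquad K_\infty=\bigcup_mK_m.
\]
The \emph{level} $\ell(a)$ of $a\in(\Z[1/p]\cap[0,1))^d$ is the least $\ell\in\N$ with $p^\ell a\in\Z^d$. The monomials $\tau^a$ with $\ell(a)\leq m$ form a basis of $\wt K^{1/p^m}$ over $\wt K$. Hence $[K_m:K]=p^{md}$, the residue field of $K_m$ is $\wt K^{1/p^m}$, and the $t^a$ with $\ell(a)\leq m$ form an orthonormal basis of $K_m$ over $K$.
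\end{para}

\begin{prop}\label{prop:perfectoid}
The field $\wh{K_\infty}$ is perfectoid. In particular, $\alpha$ is defined over $\wh{K_\infty}$.
\end{prop}
\begin{proof}
The ring $\cO_{K_\infty}$ is generated by $\cO_K$ and the $t^a$. It thus suffices to show that any $x\in\cO_K$ is a $p$-th power in $\cO_{K_1}/p$. For a tuple $y=(y_b)$ in $\cO_K$, indexed by $b\in\{0,\dots,p-1\}^d$, put
\[
\varphi(y)=\sum_bt^by_b^p,\qquad\epsilon(y)=\max(|x-\varphi(y)|,|p|).
\]
The map $\varphi$ is additive modulo $p$, and $|\varphi(y)|=\max|y_b|^p$ by $p$-independence. Hence $\max|y_b-y_b'|^p\leq\max(\epsilon(y),\epsilon(y'))$. So the closed balls with center $y$ and radius $\epsilon(y)^{1/p}$ meet pairwise. By spherical completeness they have a common point $z$, and $\epsilon(z)\leq\epsilon(y)$ for every $y$.

Suppose that $\epsilon(z)>|p|$. Write $x-\varphi(z)=c^pu$ with $c\in\cO_K$ and $|u|=1$. Choose $y$ with $|u-\varphi(y)|<1$. Then $\epsilon(z+cy)<\epsilon(z)$, a contradiction. Therefore $x\equiv\varphi(z)\equiv(\sum_bt^{b/p}z_b)^p$ modulo $p$. The last assertion follows from \ref{para:deep} and \ref{cor:free}.
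\end{proof}

\section{Descent along Kummer Towers}\label{sec:kummer}
We first descend from $\wh{K_\infty}$ to a finite layer, with a loss which decreases exponentially with the level (see \ref{prop:tail}). We then descend to $K$, with a loss which is independent of $d$ (see \ref{prop:head}).

\begin{para}
In this section, $K$ is adapted and contains $\mu_{p^m}$ for a fixed $m\geq1$. We keep the notation of \ref{para:tower}, and we put $M=K_m$ and $\rho=\rho_{m+1}$. The extension $M/K$ is Galois, and $M$ is spherically complete.
\end{para}

\begin{lem}[{cf. \cite[Th\'eor\`eme 1.7]{LB10}}]\label{lem:scalar}
For any $x\in\wh{K_\infty}$, we have
\[
\dist(x,M)\leq\rho^{-1}\sup_{\sigma\in G_K}\dist(\sigma x-x,M).
\]
\end{lem}
\begin{proof}
Both sides are continuous and depend only on $x$ modulo $M$. We may thus assume that $x=\sum x_at^a$ is a nonzero finite sum, with $x_a\in K$ and $\ell(a)>m$. After scaling by $K^\times$, we may assume that $\max_a|x_a|\rho_{\ell(a)}=1$. Then $|x|\leq\rho^{-1}$, and it suffices to find $\sigma$ with $\dist(\sigma x-x,M)=1$.

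Let $\ell$ be the largest level at which this maximum is attained, say at $a^0$. Choose $j$ such that $p^\ell a^0_j$ is prime to $p$. Take $N$ with $x\in K_N$ and a root of unity $\zeta$ of order $p^N$. Since $[K_N:K]=p^{Nd}$, there is $\sigma\in G_K$ which multiplies $t_j^{1/p^N}$ by $\zeta$ and fixes $t_i^{1/p^N}$ for $i\neq j$. Then
\begin{equation}\label{eq:expansion}
\sigma x-x=\sum_ax_a(\zeta^{p^Na_j}-1)t^a.
\end{equation}
Each term has absolute value $\leq|x_a|\rho_{\ell(a)}\leq1$, and the terms of level $>\ell$ reduce to zero.

Let $\eta$ be a root of unity of order $p^i$, $i\geq1$, and let $c\in K$ with $|c|=\rho_i$. We have $\eta^{p^{i-1}}-1=\prod_{\xi\in\mu_{p^{i-1}}}(\eta-\xi)$, and each $(\eta-\xi)/(\eta-1)$ reduces to $1$. As $\eta^{p^{i-1}}\in K$, the reduction of $(\eta-1)/c$ lies in $\wt K^{1/p^{i-1}}$.

It follows that the terms of \eqref{eq:expansion} of level $<\ell$ reduce into $\wt K^{1/p^{\ell-1}}$. Take now $\eta=\zeta^{p^{N-\ell}}$ and $|c|=\rho_\ell$. The terms of level $\ell$ have total reduction
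\[
\wt{\Big(\frac{\eta-1}{c}\Big)}\cdot\sum_{\ell(a)=\ell}(p^\ell a_j)\,\wt{cx_a}\,\tau^a.
\]
The first factor is a nonzero element of $\wt K^{1/p^{\ell-1}}$. The second is not in this field, because the coefficient of $\tau^{a^0}$ is nonzero. Hence the reduction of $\sigma x-x$ does not lie in $\wt K^{1/p^{\ell-1}}$, which contains $\wt M$. This shows that $\dist(\sigma x-x,M)=1$.
\end{proof}

\begin{lem}\label{lem:vector}
Let $\beta$ be an invariant norm on $V_C$ defined over $M$. Then, for any $x\in V_{\wh{K_\infty}}$,
\[
\inf_{y\in V_M}\beta(x-y)\leq\rho^{-n}\sup_{\sigma\in G_K}\beta(\sigma x-x).
\]
\end{lem}
\begin{proof}
Let $B$ be the supremum. As $|K^\times|=\R_{>0}$, there are a basis $(e_i)$ of $V$ and an orthonormal basis $(g_i)$ of $V_M$ with $g_i\in e_i+\sum_{j<i}Me_j$. By invariance, $\sigma g_j=g_j+\sum_{i<j}c_{ij}(\sigma)g_i$ with $c_{ij}(\sigma)\in\cO_M$. Write $x=\sum x_ig_i$. The $i$-th coordinate of $\sigma x-x$ is $\sigma x_i-x_i+\sum_{j>i}c_{ij}(\sigma)\sigma x_j$. As $\sigma M=M$, we get
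\[
\dist(\sigma x_i-x_i,M)\leq\max\big(B,\max_{j>i}\dist(x_j,M)\big).
\]
By \ref{lem:scalar} and descending induction, $\dist(x_i,M)\leq\rho^{-(n+1-i)}B$.
\end{proof}

\begin{prop}\label{prop:tail}
We have $\alpha^M\leq\rho^{-n(n-1)/2}\alpha$.
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $V'\subseteq V$ be a hyperplane, and put $c=\rho^{(n-1)(n-2)/2}$. The norm $\beta'=c\,(\alpha|_{V'_C})^M$ is invariant and defined over $M$. By induction, $c\alpha\leq\beta'\leq\alpha$ on $V'_C$.

Let $\theta>1$, and choose $e\in V$ whose image in $V_C/V'_C$ has norm $1$. By \ref{prop:perfectoid}, there is $x\in V'_{\wh{K_\infty}}$ with $\alpha(e+x)\leq\theta$. Then $\beta'(\sigma x-x)\leq\theta$ for every $\sigma$. Put $\epsilon=\theta^{-2}\rho^{n-1}$. By \ref{lem:vector}, there is $y\in V'_M$ with $\beta'(x-y)\leq\epsilon^{-1}$. For $v\in V'_C$ and $a\in C$, we put
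\[
\beta(v+a(e+y))=\max(\epsilon\beta'(v),|a|).
\]
This norm is defined over $M$. By the choice of $y$, we also have $\beta(w)=\max(\epsilon\beta'(v),|a|)$ for $w=v+a(e+x)$. For such a vector,
\[
|a|\leq\alpha(w),\qquad\alpha(v)\leq\theta\alpha(w),\qquad\alpha(w)\leq\max(\alpha(v),\theta|a|).
\]
As $\epsilon\theta\leq1$, these give $c\epsilon\alpha\leq\beta\leq\alpha$. Hence $c\epsilon\alpha^M\leq\beta^M=\beta\leq\alpha$, and we let $\theta$ tend to $1$.
\end{proof}

\begin{para}
For $\ell\geq1$, let $\nu_\ell(n)$ be the largest value of $|b|=\sum_jb_j$ over the finite families of integers with $0\leq b_j<p^\ell$ and $\prod_j(b_j+1)\leq n$. It is non-decreasing in $\ell$. By concavity, $b_j\leq\ell^{-1}(p^\ell-1)\log_p(b_j+1)$. Therefore
\begin{equation}\label{eq:nu}
\nu_\ell(n)\leq\min\Big(\frac{p^\ell}{\ell}\log_pn,\ n-1\Big).
\end{equation}
\end{para}

\begin{lem}\label{lem:nilpotent}
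Let $Y_1,\dots,Y_d$ be commuting endomorphisms of a vector space of dimension $\leq n$ over a field, with $Y_j^{p^\ell}=0$. Then $Y^b=0$ whenever $|b|>\nu_\ell(n)$.
\end{lem}
\begin{proof}
Let $v\neq0$. Among the $b\in\N^d$ with $Y^bv\neq0$, consider those with $|b|$ maximal, and choose the lexicographically largest one. Then $b_j<p^\ell$. It suffices to show that the vectors $Y^{b'}v$ with $0\leq b'_j\leq b_j$ are linearly independent.

In a nontrivial relation, consider the exponents of least total degree, and let $b'$ be the lexicographically smallest one. By the choice of $b$, the operator $Y^{b-b'}$ kills all other terms of the relation. This gives $Y^bv=0$, a contradiction.
\end{proof}

\begin{para}\label{para:family}
Put $s_j=t_j^{1/p^m}$, and fix a root of unity $\zeta\in K$ of order $p^m$. Let $U_j\in\Gal(M/K)$ multiply $s_j$ by $\zeta$ and fix the other $s_i$. Put $A=(\Z/p^m\Z)^d$. Then $W=V_M$ is the direct sum of the subspaces $W_a=s^aV$, $a\in A$, and $U_j$ acts on $W_a$ by $\zeta^{a_j}$.

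For $0\leq\ell\leq m$ and $a\in A$, let $P_{a,\ell}$ be the projector onto the sum of the $W_{a'}$ with $a'\in a+A[p^\ell]$. We put $X_{a,j}=\zeta^{-a_j}U_j-1$. On the image of $P_{a,\ell}$, we have
\begin{equation}\label{eq:relation}
\prod_{\eta\in\mu_{p^\ell}}\big(X_{a,j}-(\eta-1)\big)=0.
\end{equation}
For a positive real number $r$ with $\rho_\ell\leq r\leq1$, we define
\begin{equation}
\alpha_{\ell,r}(w)=\sup_{a\in A,\ b\in\N^d}r^{-|b|}\alpha(X_a^bP_{a,\ell}w).
\end{equation}
By \eqref{eq:relation}, it suffices to take $b_j<p^\ell$. So $\alpha_{\ell,r}$ is a $K$-norm on $W$ which depends continuously on $r$. For any $f\in K[X_1,\dots,X_d]$, we have
\begin{equation}\label{eq:calculus}
\alpha(f(X_a)P_{a,\ell}w)\leq\|f\|_r\,\alpha_{\ell,r}(w).
\end{equation}

The identities $X_{a+c}\,s^c=s^cX_a$ and $P_{a+c,\ell}\,s^c=s^cP_{a,\ell}$ show that multiplication by $s^c$ is an isometry for $\alpha_{\ell,r}$. Since the monomials form an orthonormal basis of $M$, we get $\alpha_{\ell,r}(xw)\leq|x|\alpha_{\ell,r}(w)$ for $x\in M$. Applying this to $x^{-1}$ gives equality. Thus $\alpha_{\ell,r}$ is an $M$-norm.
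\end{para}

\begin{lem}\label{lem:slope}
We have $\alpha_{m,1}=\alpha$ on $W$. Moreover, for $1\leq\ell\leq m$:
\begin{enumerate}
\item $\alpha_{\ell-1,\rho_\ell}\leq\alpha_{\ell,\rho_\ell}$;
\item $\alpha_{\ell,r}\leq(r'/r)^{\nu_\ell(n)}\alpha_{\ell,r'}$ for $\rho_\ell\leq r\leq r'\leq1$.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion holds because $P_{a,m}=1$ and the $U_j$ are isometries. For (1), we have
\[
P_{a,\ell-1}=\prod_jp^{-1}\Phi_\ell(1+X_{a,j})\cdot P_{a,\ell},
\]
and we apply \eqref{eq:cyclo} and \eqref{eq:calculus}.

For (2), we may assume that $r>\rho_\ell$ by continuity. Choose a set $S$ of representatives of $A/A[p^\ell]$, and put $X_j=\sum_{a\in S}X_{a,j}P_{a,\ell}$. Changing a representative replaces $X_{a,j}$ by
\begin{equation}\label{eq:change}
X_{a,j}+(\eta-1)(1+X_{a,j})\qquad\text{for some }\eta\in\mu_{p^\ell}.
\end{equation}
This polynomial in $X_{a,j}$ has Gauss norm $r$ at the radius $r$. Hence
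\begin{equation}\label{eq:max}
\alpha_{\ell,r}(w)=\max_{a\in S,\ b\in\N^d}r^{-|b|}\alpha(X^bP_{a,\ell}w).
\end{equation}
In particular, $\|P_{a,\ell}\|\leq1$ and $\|X_j\|\leq r$ for $\alpha_{\ell,r}$.

Choose $c\in K$ with $|c|=r$. The operators $X_j/c$ induce commuting $\wt K$-linear endomorphisms $Y_j$ of the reduction $\wt W$ of $(W,\alpha_{\ell,r})$. By \ref{para:family}, $\wt W$ is an $\wt M$-vector space of dimension $\leq n$. Conjugating $X_j$ by $s_i$ amounts to translating the set $S$. By \eqref{eq:change}, this changes $X_j$ by an operator of norm $\leq\rho_\ell<r$. So $Y_j$ commutes with the reductions of the $s_i$, and is therefore $\wt M$-linear. Moreover, $Y_j^{p^\ell}=0$ by \eqref{eq:relation}.

Let $\alpha_{\ell,r}(w)=1$, and suppose that the maximum in \eqref{eq:max} is attained at $(a,b)$. Then $\alpha_{\ell,r}(X^bw)\geq r^{|b|}$, so that $Y^b\neq0$. By \ref{lem:nilpotent}, we have $|b|\leq\nu_\ell(n)$. The same term shows that $\alpha_{\ell,r'}(w)\geq(r/r')^{|b|}\geq(r/r')^{\nu_\ell(n)}$.
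\end{proof}

\begin{prop}\label{prop:head}
We have $\alpha^K\leq p^{\Sigma(n)}\alpha^M$, where $\Sigma(n)=\sum_{\ell\geq1}p^{-\ell}\nu_\ell(n)$.
\end{prop}
\begin{proof}
The normalized trace of $M/K$ on $W$ is $P_{0,0}$. We have $\alpha(P_{0,0}w)\leq\alpha_{0,\rho_1}(w)$. Applying the two inequalities of \ref{lem:slope} alternately, we get
\[
\|P_{0,0}\|\leq\rho_m^{-\nu_m(n)}\prod_{\ell=1}^{m-1}(\rho_{\ell+1}/\rho_\ell)^{\nu_\ell(n)}.
\]
This is at most $p^{\Sigma(n)}$, since $-\log_p\rho_m=\sum_{\ell\geq m}p^{-\ell}$ and $\nu_\ell(n)$ is non-decreasing in $\ell$. We conclude by \ref{lem:trace}.
\end{proof}

\section{Computation of the Descent Constants}\label{sec:final}
We combine the preceding bounds (see \ref{thm:exact} and \ref{thm:general}) and deduce the statements on buildings, lattices and tensor norms.

\begin{thm}\label{thm:exact}
Let $K$ be as in {\rm\ref{thm:upper}}. Then $\lambda_K(n)=0$ if $K$ is perfectoid, and $\lambda_K(n)=\kappa(n)$ otherwise.
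\end{thm}
\begin{proof}
The first case is \ref{cor:free}. The second combines \ref{thm:upper} and \ref{prop:lower}.
\end{proof}

\begin{thm}\label{thm:general}
Let $K$ be a $p$-adic field which is not perfectoid, $n\geq2$, and $h=\lceil\log_pn\rceil$. Then $\kappa(n)\leq\lambda_K(n)\leq h(3+\ln h)+1$.
\end{thm}
\begin{proof}
The lower bound is \ref{prop:lower}. Put $m=2h$ and $L=K(\mu_{p^m})$. The degree $[L:K]$ divides $p^{m-1}(p-1)$, so $\delta_K(\alpha)\leq m-1+\delta_L(\alpha)$ by \ref{lem:trace}. By \ref{prop:reduction}, we may bound $\delta_L(\alpha)$ after passing to an adapted extension of $L$. Then \ref{prop:tail} and \ref{prop:head} give
\[
\delta_K(\alpha)\leq m-1+\frac{n(n-1)}{2p^m(p-1)}+\Sigma(n)\leq2h+\Sigma(n).
\]
Finally, by \eqref{eq:nu},
\[
\Sigma(n)\leq\sum_{\ell=1}^h\frac{h}{\ell}+\frac{n-1}{p^h(p-1)}\leq h(1+\ln h)+1.\qedhere
\]
\end{proof}

\begin{para}\label{para:proof-cor}
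We prove \ref{cor:intro}.

(1) A fixed point is the class of a norm on $V_L$ which $\Gal(L/K)$ preserves up to scaling. The group is finite, so it preserves the norm itself. Base change to $C$ preserves the metric \eqref{eq:metric}. The assertion thus follows from \ref{lem:distance}, \ref{thm:upper} and \ref{prop:lower}.

(2) Put $V=\Lambda[1/p]^{\Gal(L/K)}$, so that $V_L=\Lambda[1/p]$. Let $\alpha$ be the base change to $C$ of the lattice norm of $\Lambda$. Choose an orthogonal basis $(e_i)$ of $\alpha|_V$ with $p^{-1/e_K}<\alpha(e_i)\leq1$. Then $e_i\in\Lambda^{\Gal(L/K)}$. As $\alpha(e_i)\in|L^\times|$, we have $\alpha(e_i)\geq p^{1/e_L-1/e_K}$. If $w=\sum a_ie_i\in\Lambda$, then $\max|a_i|\alpha(e_i)=\alpha^K(w)\leq p^{\kappa(n)}$. Hence $|a_i|\leq p^{\kappa(n)+1/e_K-1/e_L}$.

(3) Let $V\subseteq C$ be the $K$-span of the $x_i$. The formula
\[
\alpha\Big(\sum x_i\otimes y_i\Big)=\sup_\sigma\Big|\sum\sigma(x_i)y_i\Big|
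\]
defines an invariant seminorm on $V_C$ which restricts to the absolute value on $V$. Its kernel is $G_K$-stable. The reduced echelon basis of the kernel is therefore fixed by $G_K$, and lies in $V$ because $C^{G_K}=K$. So the kernel is zero. Now $\alpha^K$ is the tensor product norm, and $\kappa$ is increasing. Thus \eqref{eq:tensor} follows from \ref{thm:upper}. For $x_i=s^{b_i}$ as in the proof of \ref{prop:lower}, with $s^q$ a uniformizer, $\alpha$ is the norm \eqref{eq:example}. This proves the optimality.
\end{para}

\begin{rem}
Let $K$ be discretely valued with perfect residue field. The tensor product norm on $C\otimes_KC$ is not equivalent to the supremum over conjugates, and the Gelfand transform on $C\wh\otimes_KC$ is not injective (\cite{FdM76,FM83}). Inequality \eqref{eq:tensor} gives a uniqueness statement for it. Let $z=\sum_{i\geq1}x_i\otimes y_i$, and assume that the real numbers $i\,|x_iy_i|$ tend to $0$. If $\sum_i\sigma(x_i)y_i=0$ for all $\sigma\in G_K$, then $z=0$. Indeed, the $n$-th partial sum has norm at most $n\sup_{i>n}|x_iy_i|$, which tends to $0$.
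\end{rem}

\end{document}
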